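\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Assumption}[theorem]{Assumption}
\newtheorem{RHP}{Riemann--Hilbert problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{On the modified Korteweg--de Vries equation with step-like initial data:
contact shock waves, non-generic spectra and transition regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
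\maketitle

\begin{abstract}
We determine the long time behaviour of the solution of $q_t+6q^2q_x+q_{xxx}=0$
whose initial datum tends to $c_\pm$ as $x\to\pm\infty$, at any exponential rate,
where $-c_-\le c_+<c_-$. Away from finitely many rays we obtain explicit
asymptotics with no assumption on the spectrum. In particular:
\begin{itemize}
\item for $c_+<0$ a contact dispersive shock wave fills the cone
$-6c_-^2<x/t<-6c_-^2+12c_+^2$, and we compute its phase;
\item solitons and breathers may have any multiplicities and equal speeds, and
those trapped in the shock wave are described with an error $O(t^{-1})$.
\end{itemize}
For $c_+\ge0$ we also describe the transition regions around the exceptional rays,
under two mild conditions. The solution tends to $c_-$ uniformly in all of them
except the one at the leading edge, where its only limit profiles are $c_+$ and
the translates of one soliton.
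\end{abstract}

\section{Introduction}
This paper concerns the focusing modified Korteweg--de Vries (MKdV) equation
\begin{equation}\label{mkdv}
q_t+6q^2q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x)\to c_\pm\quad\text{as }x\to\pm\infty .
\end{equation}
For the exact step with $c_->c_+\ge0$, Kotlyarov and Minakov \cite{KM,KM2} found
the asymptotics by the steepest descent method for Riemann--Hilbert (RH) problems
\cite{DZ}. For general data with $c_->c_+\ge0$, Grava and Minakov \cite{GM} proved
that the solution splits into a dispersive shock wave, solitons and breathers.
Their theorem needs a rate of decay tied to the height of the step. It also needs
a generic spectrum: simple eigenvalues with distinct speeds, no spectral
singularities, and generic branch points. A breather inside the shock wave is
characterised there by an RH problem, with an error $o(1)$. Three cones are left
out, around the two edges of the shock wave and around $x=-6c_-^2t$.

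The leading edge was studied for $c_+=0$ by Khruslov and Kotlyarov \cite{KK} and,
in the absence of eigenvalues, by Bertola and Minakov \cite{BM}. We know of no
result for the other two cones. For $c_+<0$, modulation theory predicts an
additional sinusoidal, or \emph{contact}, shock wave; see Marchant \cite{Mar},
El, Hoefer and Shearer \cite{EHS}, and \cite[Appendix B]{GM}. We know of no proof
of this prediction. Related results are available for generic decaying data
\cite{CL} and for the defocusing equation \cite{WW,FWZ}.

Our only standing hypothesis is the following. It is weaker than the first
assumption of \cite{GM}, and their generic assumption is dropped.

\begin{Assumption}\label{ass}
We have $c_->0$ and $-c_-\le c_+<c_-$. The real function $q_0$ has bounded
variation, and $\int_{\R^\pm}e^{\sigma|x|}|q_0-c_\pm|\,dx<\infty$ for some $\sigma>0$.
\end{Assumption}

As in \cite{GM}, $q$ denotes the solution given by inverse scattering
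(Section~\ref{sec:rh}). Put
\[
c=c_-,\quad p=|c_+|,\quad \xi=\frac{x}{12t},\quad
\xi_1=-\frac{c^2}2,\quad \xi_2=p^2-\frac{c^2}2,\quad \xi_3=\frac{c^2}3+\frac{p^2}6 .
\]
The segments $I^\pm=[i|c_\pm|,-i|c_\pm|]$ are oriented downwards. On them a
subscript $+$ or $-$ denotes the limit from $\Re k>0$ or $\Re k<0$. Let
$\Sigma=\R\cup I^-$, and let $\lambda^\pm=(k^2+c_\pm^2)^{1/2}\sim k$ be cut along
$I^\pm$. The scattering coefficients are $a$, $b$ and $r=b/a$. The function $a$ has
finitely many zeros in $\C^+\setminus I^-$ and on its boundary
(Lemma~\ref{lem:ab}). The \emph{critical values} of $\xi$ are $\xi_1,\xi_2,\xi_3$
and the numbers $\xi_1-k^2$, where $k\in\R\cup(0,ip)$ is a boundary zero of $a$.

With $\lambda_0=(c^2/2-\xi)^{1/2}$ and
$R(k)=\sqrt{(k^2+c^2)(k^2+d^2)(k^2+p^2)}\sim k^3$, the phase function of \cite{KM2,GM} is
\begin{equation}\label{g}
g(k,\xi)=\begin{cases}
4(\lambda^-)^3-12\lambda_0^2\lambda^-,&\xi\le\xi_2,\\[2pt]
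12\int_{ic}^k z(z^2+d^2)(z^2+d_1^2)R(z)^{-1}dz,&\xi_2<\xi<\xi_3,\\[2pt]
4(\lambda^+)^3+(12\xi-6p^2)\lambda^+,&\xi\ge\xi_3 .
\end{cases}
\end{equation}
Here $d_1^2=\xi+\frac12(c^2+p^2-d^2)$, and $d=d(\xi)\in(p,c)$ is fixed by the Whitham
equation $\int_{ip}^{id}g'dk=0$.

From now on a \emph{zero} means a zero of $a$ in $\C^+\setminus I^-$, counted with
multiplicity. A zero $\kappa$ \emph{travels with} $\xi$ if $\Im g(\kappa,\xi)=0$.
Let $\cA$ be the set of zeros with $\Im g(\kappa,\xi)<0$; these are ahead of the
observer. For a set $\cZ$ of zeros, and for real $l$, put
\[
\cB^\pm_\cZ(k)=\prod_{\kappa\in\cZ}
\frac{\lambda^\pm(k)-\lambda^\pm(\kappa)}{\lambda^\pm(k)-\overline{\lambda^\pm(\kappa)}},
\qquad L(l)=\log\big|a\big(\sqrt{l^2-c^2}\big)\big|^2 .
\]
The modulus of $a$ is the same on the two sides of $I^-$.

\begin{theorem}\label{thm1}
Let Assumption~\ref{ass} hold. Let $\mathcal X$ be a closed, possibly unbounded,
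interval that contains no critical value and no $\xi$ with which a zero travels.
Then the following hold as $t\to\infty$, uniformly for $\xi\in\mathcal X$.
\begin{itemize}
\item[(a)] Right constant region, $\xi>\xi_3$: $\ q=c_++O(e^{-\gamma t})$ for some $\gamma>0$.
\item[(b)] Dispersive shock wave region, $\xi_2<\xi<\xi_3$, for either sign of $c_+$:
\begin{gather}
q=q_{per}\Big(x-\mathcal Vt-\frac{K\Delta}{\pi\sqrt{c^2-p^2}}\Big)+O(t^{-1}),\notag\\
q_{per}(y)=-c-d-c_++\frac{2(c+d)(c+c_+)}
{c+d-(d-c_+)\operatorname{cn}^2(\sqrt{c^2-p^2}\,y+K\,|\,m)} .\label{qper}
\end{gather}
Here $m^2=\frac{d^2-p^2}{c^2-p^2}$, $K=K(m)$, $\mathcal V=2(c^2+d^2+p^2)$, and
\begin{equation}\label{Delta}
\Delta=-\frac{\sqrt{c^2-p^2}}{K}\int_d^c
\log\Big|\frac{a(iy)}{\cB^+_\cA(iy)}\Big|^2\frac{y\,dy}{|R(iy)|}.
\end{equation}
\item[(c)] Contact shock wave region, $c_+<0$ and $\xi_1<\xi<\xi_2$:
\begin{equation}\label{contact}
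q=-c+\frac{2(c^2-d_0^2)}{c+d_0\sin\Theta}+O\Big(\frac{\log^2t}{t}\Big).
\end{equation}
Here $d_0=\sqrt{\xi-\xi_1}$, $\nu=-L(\lambda_0)/2\pi$, and
\begin{multline}\label{Theta}
\Theta=16t\lambda_0^3+\nu\log(192t\lambda_0^3)
+\frac1\pi\int_{-\lambda_0}^{\lambda_0}\frac{L(l)-L(\lambda_0)}{l-\lambda_0}\,dl\\
-\arg\big[r(\cB^-_\cA)^2\big]_+(id_0)-\arg\Gamma(\tfrac12+i\nu).
\end{multline}
\item[(d)] Left constant region, $\xi<\xi_1$, or $c_+>0$ and $\xi_1<\xi<\xi_2$:
$\ q=c_-+O(t^{-1/2})$.
\end{itemize}
\end{theorem}

In each case the proof uses an outer model $N(k)$ and a scalar function $h(k)$. They
are given in Section~\ref{sec:model} and in \eqref{h}.

Solitons and breathers are added by a finite algebraic recursion. Let
$\cZ=(\kappa_1,\dots,\kappa_s)$ be a set of zeros, each listed with its full
multiplicity, which is invariant under $\kappa\mapsto-\bar\kappa$. Put
$\beta_\kappa=\frac{k-\kappa}{k-\bar\kappa}$. Given an analytic non-vanishing vector
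$v_0=v(k)$ near $\cZ$, let $P_j=P_j[v]$ be the orthogonal projector onto
$v_{j-1}(\kappa_j)$, and put
\begin{equation}\label{rec}
D_j=I+(\beta_{\kappa_j}-1)P_j,\qquad v_j=D_jv_{j-1}/\beta_{\kappa_j},\qquad
D[v]=D_s\cdots D_1 .
\end{equation}
The norming constants are encoded in a polynomial $\mu(k)$, defined in \eqref{mu}.

\begin{theorem}\label{thm2}
Let Assumption~\ref{ass} hold, and let $\mathcal X$ be a closed interval without
critical values. Let $\cZ$ be as above and contain every zero that travels with
some $\xi\in\mathcal X$; for example, take all the zeros. Let $\mathring q_{as}$,
$\mathring N$, $\mathring h$ be the leading term, the model and the scalar function of
Theorem~\ref{thm1}, computed from
\begin{equation}\label{ring}
\mathring a=a\,(\cB^+_\cZ\cB^-_\cZ)^{-1/2},\qquad
\mathring b=(-1)^sb\,(\cB^+_\cZ/\cB^-_\cZ)^{1/2},
\end{equation}
where the roots tend to $1$ at infinity. Then, uniformly for $\xi\in\mathcal X$,
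\[
q=(-1)^s\mathring q_{as}+4\sum_{j=1}^s\Im\kappa_j\,\big(P_j[v]\big)_{12}+O(\mathcal E),
\qquad
v=\sigma_3^s\mathring N\begin{pmatrix}1\\(-1)^{s+1}\mu\,\cB^+_\cZ\,\mathring h^2/a\end{pmatrix},
\]
where $\mathcal E$ is the error in the corresponding part of Theorem~\ref{thm1}.
\end{theorem}

It remains to look near the critical values.

\begin{theorem}\label{thm3}
Let Assumption~\ref{ass} hold with $c_+\ge0$. Let $\xi_*$ be a critical value with
which no zero travels, and let $t_n\to\infty$ and $x_n/12t_n\to\xi_*$, at any rate.
\begin{itemize}
\item[(a)] If $\xi_*\le\xi_2$, then $q(x_n,t_n)\to c_-$.
\item[(b)] Let $\xi_*=\xi_3$, and suppose that $1/a=O(|k-ic|^{-1/4})$ as $k\to ic$.
Then a subsequence of $q(x_n+y,t_n)$ converges locally uniformly in $y$. The limit
is $c_+$ or a translate of the soliton
\begin{equation}\label{sol}
c_++\frac{2(c^2-c_+^2)}{c\cosh\big(2\sqrt{c^2-c_+^2}\,y\big)+c_+}.
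\end{equation}
\end{itemize}
\end{theorem}

The condition on $a$ in (b) follows from the generic assumption of \cite{GM}. When
Theorem~\ref{thm3} applies at every critical value, the three theorems cover every
$x\in\R$. Since $|q_{per}-c|\le d-c_+$, part (a) shows that for $c_+\ge0$ the leading
term in Theorem~\ref{thm1}(b) stays valid, with a uniform error $o(1)$, all the way
to the trailing edge.

\begin{remark}
Theorem~\ref{thm3} gives no rate of convergence, and it does not locate the solitons
\eqref{sol}; for $c_+=0$ their positions are found in \cite{KK,BM}. We do not treat
the critical rays when $c_+<0$.
\end{remark}

\begin{Example}
For $q_0=-c\operatorname{sgn}x$ one has $a=k/\lambda^-$ and $r=-ic/k$. There are no
zeros, and $\xi_2=\xi_3$. Formula \eqref{contact} holds in $|x|<6c^2t$ with
$L(l)=\log|1-c^2/l^2|$ and $\arg r_+(id_0)=\pi$. The solution oscillates between
$c-2d_0$ and $c+2d_0$, and its peaks approach $3c$ at the front.
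\end{Example}

\begin{Example}
The third example of \cite{GM} is a constant joined to a soliton that is too slow to
leave the shock wave. It decays too slowly for their theorem, and its analysis is
left open there. It satisfies Assumption~\ref{ass}.
\end{Example}

Several tools are borrowed. The RH problem is written in the robust form of Bilman
and Miller \cite{BiM}. The recursion \eqref{rec} is the dressing action of \cite{TU},
which was used for long time asymptotics in \cite{DP}. In the contact region the
parabolic cylinder exponent has imaginary part $\frac12$, so the local parametrix
changes the leading term; Bothner and Its \cite{BI} met this mechanism for the
Painlev\'e II equation. Parametrices with $k$-dependent parameters appear in \cite{KKMST}.
The proof of Theorem~\ref{thm3} uses no parametrix at the critical ray. It rests on
a positivity property of the squared eigenfunctions, and it is inspired by Remling's
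theorem \cite{Rem} that limit points of Jacobi matrices are reflectionless on the
absolutely continuous spectrum.

Section~\ref{sec:prel} sets up the RH problem and removes zeros from it.
Section~\ref{sec:model} solves the model problems. Theorems~\ref{thm1} and \ref{thm2}
are proved in Sections~\ref{sec:ab} and \ref{sec:cd}, and Theorem~\ref{thm3} in
Section~\ref{sec:tr}.

\section{Preliminaries}\label{sec:prel}
We write $f^*(k)=\overline{f(\bar k)}$, $\varsigma=\operatorname{sgn}c_+$,
$J=i\sigma_2$ and $\theta=kx+4k^3t$. The letters $C,\gamma$ denote positive constants.

\subsection{Lax pair and Jost solutions}
The spatial part of the Lax pair is
\begin{equation}\label{lax}
\Phi_x=(-ik\sigma_3+qJ)\Phi .
\end{equation}
For real $\alpha$ let $N_\alpha=\big(\frac{k-i\alpha}{k+i\alpha}\big)^{\sigma_1/4}$, with
$N_\alpha(\infty)=I$ and cut $[i\alpha,-i\alpha]$. Then
\[
N_{\alpha,-}=N_{\alpha,+}\operatorname{sgn}(\alpha)\,i\sigma_1,\qquad
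\sqrt{k^2+\alpha^2}\,N_\alpha^2=k-i\alpha\sigma_1,\qquad
\lim_{k\to\infty}2ik(N_\alpha)_{12}=\alpha .
\]
Let $\Phi^\pm(k)$ be the values at $x=0$ of the solutions of \eqref{lax}, with $q=q_0$,
that behave like $N_{c_\pm}e^{-i\lambda^\pm x\sigma_3}$ as $x\to\pm\infty$. Write
$u=\Phi^-_1$ and $w=\Phi^+_2$ for two of their columns. With
$\mathcal U^\pm=\{|\Im\lambda^\pm|<\epsilon_0\}$ and $\epsilon_0$ small, we have:
\begin{itemize}
\item[(P1)] $\Phi^\pm N_{c_\pm}^{-1}$ is analytic in $\mathcal U^\pm$, and $\det\Phi^\pm=1$;
\item[(P2)] $u$ and $w$ extend analytically, without zeros, to $\C^+\setminus I^-$ and
$\C^+\setminus I^+$ respectively;
\item[(P3)] $\overline{\Phi^\pm(-\bar k)}=\Phi^\pm(k)$ and $\Phi^\pm(\bar k)^\dagger\Phi^\pm(k)=I$;
\item[(P4)] as $k\to\infty$, $\Phi^\pm=I+O(|k|^{-3/4})$ in $\mathcal U^\pm$ and $(u,w)\to I$ in $\C^+$.
\end{itemize}
These follow from the Volterra equations, as in \cite[Section 2]{GM}. For (P1), note
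that $N_{c_\pm}e^{-i\lambda^\pm x\sigma_3}N_{c_\pm}^{-1}=e^{x(-ik\sigma_3+c_\pm J)}$ is
entire in $k$ and is $O((1+|x|)e^{|x\Im\lambda^\pm|})$. For (P4), an integration by parts
gives $O(k^{-1})$ on $\R$. Since $\Phi^\pm N_{c_\pm}^{-1}$ is bounded in a strip, the
three lines theorem gives the stated bound in a narrower strip.

We call any pair $\Phi^\pm$ with (P1)--(P4) \emph{admissible}.
Theorem~\ref{thm1} will be proved for all admissible pairs.

\subsection{Direct scattering}
Put $a=\det(u,w)$ and $b=\det(\Phi^+_1,u)$, so that $b^*=\det(w,\Phi^-_2)$ and
\[
\Phi^-=\Phi^+S,\qquad S=\mat{a}{-b^*}{b}{a^*},\qquad aa^*+bb^*=1 .
\]
In $\C^+$ let $M=(u/a,w)$, and in $\C^-$ let $M(k)=(M(\bar k)^\dagger)^{-1}$. In
$\C^+\cap\mathcal U^+$ and $\C^+\cap\mathcal U^-$ respectively,
\begin{equation}\label{fac}
M=\Phi^+\mat10{r}1,\qquad M=\Phi^-a^{-\sigma_3}\mat1{ab^*}01 .
\end{equation}

\begin{lemma}\label{lem:ab}
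\begin{itemize}
\item[(i)] $a$ has finitely many zeros, boundary zeros included. Near each boundary
point, $|a|$ is comparable to a power of the distance to that point.
\item[(ii)] On $(0,ip)$ we have $a_-=\overline{a_+}=\varsigma a^*_+$ and $|a|^2-|b|^2=\varsigma$.
\item[(iii)] On $(ip,ic)$ we have $a_-=\overline{a_+}=-ib^*_+\ne0$ and
$M_-=M_+\left(\begin{smallmatrix}1&0\\i|a|^{-2}&1\end{smallmatrix}\right)$.
\item[(iv)] If $c_+\ge0$, then $a(\pm0)\neq0$. If $c_+>0$, then $1/a=O(|k-ip|^{1/4})$ near $ip$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P1), $a$ continues analytically through the boundary. At a branch point $k'$ the
continuation is a power of $k-k'$ times an analytic function of $\sqrt{k-k'}$. As
$a\to1$ at infinity, (i) follows.

On $(0,ip)$, (P1) gives $S_-=\varsigma\sigma_1S_+\sigma_1$ and (P3) gives
$S_-=\overline{S_+}$. With $\det S=1$ this is (ii).

On $(ip,ic)$, $w$ has no jump and $u_-=i\Phi^-_{2,+}$, so $a_-=-ib^*_+$. The vectors
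$u_+,u_-$ are independent and $w\ne0$, so $a_+$ and $a_-=\overline{a_+}$ cannot both
vanish. The jump of $M$ follows from $w=b^*u+a\Phi^-_2$.

The same argument gives $a(\pm0)\ne0$ when $c_+=0$. If $c_+>0$, then $|a|\ge1$ on
$(0,ip)$. Hence $a(\pm0)\ne0$, and the coefficient of $(k-ip)^{-1/4}$ in $a$ is not zero.
\end{proof}

\subsection{Riemann--Hilbert problem and its solvability}\label{sec:rh}
\begin{RHP}\label{rhp}
Find a matrix $\Psi(x,t;k)$, entire in $k$, such that
$\Psi(x,t;k)M(k)e^{i\theta\sigma_3}\to I$ as $k\to\infty$ in $\C^\pm$.
\end{RHP}

We use Zhou's theorem \cite[Theorem 9.3]{Zhou} in the following form. Suppose that a
normalised RH problem has smooth, unimodular, rapidly decaying jumps, which are
consistent at the intersections. Suppose also that it is invariant under
$Y(k)\mapsto(Y(\bar k)^\dagger)^{-1}$ and has no jump on $\R$. Then it is uniquely
solvable, and its singular integral operator is invertible.

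Fix a small $\epsilon>0$, and a large $\varrho>c$ so that $a\ne0$ for $|k|\ge\varrho$. Put
$Y=\Psi e^{i\theta\sigma_3}$ for $|k|<\varrho$. For $|k|>\varrho$ put
$Y=\Psi\Phi^+e^{i\theta\sigma_3}$ if $|\Im k|<\epsilon$, and $Y=\Psi Me^{i\theta\sigma_3}$
otherwise. For $t>0$ the jumps on $\Im k=\pm\epsilon$ decay like Gaussians, by
\eqref{fac}, so Zhou's theorem applies. The solution is smooth in $(x,t)$, and it has a
full expansion in $1/k$ which is uniform in $\arg k$. The usual dressing argument
\cite[Section 2.4]{GM} shows that
\[
q(x,t)=\lim_{k\to\infty}2ikY_{12}
\]
is a real smooth solution of the MKdV equation for $t>0$, and that $\Psi$ solves
\eqref{lax}.

At $t=0$, Problem~\ref{rhp} is solved by the fundamental solution of \eqref{lax} for
$q_0$. If the jump is kept on $\R$, it converges in $L^2\cap L^\infty$ as $t\to0$, by (P4).
Hence $\Psi(x,t;0)=\exp(J\int_0^xq)\Psi(0,t;0)$ converges locally uniformly in $x$, and
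so $\int_0^xq\to\int_0^xq_0$. Thus $q$ attains the initial datum. Under the assumptions of
\cite{GM} it is the solution studied there.

From now on $\Phi^\pm,u,w,M$ stand for $\Psi\Phi^\pm,\Psi u,\Psi w,\Psi M$. Properties
(P1)--(P3), formula \eqref{fac} and Lemma~\ref{lem:ab} persist, with the same $a$ and $b$.

Near a point where $w$ is analytic, choose an analytic vector $\phi$ with
$\det(\phi,w)=1$ at $x=t=0$, and multiply it by $\Psi$. Do the same for $u$, with
$\det(u,\tilde\phi)=1$. Then
\begin{equation}\label{disc}
M=(\phi,w)\mat10{r_0}1,\qquad M=(u,\tilde\phi)\,a^{-\sigma_3}\mat1{\tilde r_0}01,
\end{equation}
where $r_0$ and $\tilde r_0$ do not depend on $(x,t)$.

\subsection{Removing zeros}
Let $\cZ$ be as in the introduction and $B=\prod_j\beta_{\kappa_j}$. Near a zero,
$u=a\phi+ar_0w$ with $ar_0$ analytic. By Hermite interpolation there is a polynomial
$\mu$, independent of $(x,t)$, such that
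\begin{equation}\label{mu}
(u-\mu w)/B\ \text{ is analytic on }\cZ .
\end{equation}
Call $D$ a \emph{dressing matrix} if it is a product of factors
$I+(\beta_{\kappa_j}-1)P$, one for each $j$, where each $P$ is an orthogonal projector of
rank one. Then $\det D=B$ and $D(\bar k)^\dagger D(k)=I$.

\begin{lemma}\label{lem:dress}
\begin{itemize}
\item[(i)] $D[v]$ is the only dressing matrix $D$ for which $Dv/B$ is analytic on $\cZ$.
\item[(ii)] Let $v$ and $E$ be analytic on fixed small closed discs around the points of
$\cZ$, with $v\ne0$ and $\|E-I\|\le\varepsilon\le\varepsilon_0$. Then
$\|P_j[Ev]-P_j[v]\|\le C\varepsilon$. The constants $C,\varepsilon_0$ do not depend on $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each $v_j$ is analytic. It does not vanish, because
$P_jv_j(\kappa_j)=v_{j-1}(\kappa_j)$. So $D[v]$ has the property. Let $D,D'$ both have it,
and complete $v$ to an invertible analytic matrix $V$. Then $DV\diag(B^{-1},1)$ and
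$D'V\diag(B^{-1},1)$ are analytic and invertible on $\cZ$. Thus $D'D^{-1}$ is analytic and
unimodular in $\C^+$, and by symmetry in $\C^-$. Hence it equals $I$.

(ii) Let primes refer to $Ev$. Clearly $P_1'=P_1+O(\varepsilon)$. The matrix
$E_1=D_1'ED_1^{-1}$ is analytic at $\kappa_1$, since its residue is a multiple of
$(I-P'_1)E(\kappa_1)P_1=0$. On the boundary circles $E_1=I+O(\varepsilon)$, and by the
maximum principle the same holds inside. Since $v'_1=E_1v_1$, we can iterate.
\end{proof}

Put $\omega^\pm=(B/\cB^\pm_\cZ)^{1/2}$. This function is analytic and non-zero off $I^\pm$,
and equals $1$ at infinity. On $I^\pm$ we have $|\cB^\pm_\cZ|=1$, so
$\omega^\pm_+\omega^\pm_-=|B|=(-1)^sB$.

\begin{lemma}\label{lem:red}
There is an admissible pair with coefficients \eqref{ring} whose solution $\mathring q$
and matrix $\mathring M$ satisfy
\[
q=(-1)^s\mathring q+4\sum_j\Im\kappa_j\big(P_j[v]\big)_{12},\qquad
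v=\sigma_3^s\mathring M\begin{pmatrix}1\\(-1)^{s+1}\mu\,\cB^+_\cZ/a\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Fix $(x,t)$ and let $W=(u,w)$. At $\kappa_s$ its columns are parallel and non-zero. Let
$P$ project onto their orthogonal complement. Then $(I+(\beta_{\kappa_s}-1)P)^{-1}W$ is
analytic, its columns do not vanish, and its determinant is $a/\beta_{\kappa_s}$. After
$s$ such steps we have a dressing matrix $D$ with $D^{-1}W$ analytic and invertible on
$\cZ$. As in Lemma~\ref{lem:dress}(i), this property determines $D$. Hence
$\overline{D(-\bar k)}=D(k)$. Define
\[
\mathring\Phi^-=\sigma_3^sD^{-1}\Phi^-\diag\Big(\omega^-,\frac B{\omega^-}\Big)\sigma_3^s,\qquad
\mathring\Phi^+=\sigma_3^sD^{-1}\Phi^+\diag\Big(\frac B{\omega^+},\omega^+\Big)\sigma_3^s .
\]
On $I^\pm$ the diagonal factor multiplies the jump by $(-1)^s$, and the conjugation by
$\sigma_3^s$ restores it. So $\mathring\Phi^\pm N_{c_\pm}^{-1}$ has no jump, and its
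singularities at the branch points are removable. Thus the pair is admissible at $x=t=0$,
with smaller $\epsilon_0$. Taking determinants gives \eqref{ring}.

The matrix $\sigma_3^sD(x,t)^{-1}\Psi D(0,0)\sigma_3^s$ is analytic on $\cZ$, because
$D^{-1}W$ is invertible there at both $(x,t)$ and $(0,0)$. By symmetry it is entire, and so
it solves Problem~\ref{rhp} for the new pair. By \eqref{mu} and
Lemma~\ref{lem:dress}(i), $D=D[D^{-1}(u-\mu w)]$. The vector $D^{-1}(u-\mu w)$ is a non-zero
scalar multiple of $v$. Comparing the terms of order $1/k$ gives the formula for $q$.
\end{proof}

\section{Model problems}\label{sec:model}
In parts (a) and (d) of Theorem~\ref{thm1} the outer model is $N=N_{c_+}$ and $N=N_c$
respectively.

\subsection{Model problem for the periodic travelling wave}
Let $p<d<c$. The \emph{bands} are $\pm[id,ic]$ and $I^+$, and the \emph{gaps} are
$\pm(ip,id)$. If $p=0$, the middle band is absent. We use the following facts from
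\cite[Section 4.1]{GM}, which involve $c_+$ only through $p$. The function $d(\xi)$ is well
defined and increases continuously from $p$ to $c$. The function $g$ is odd, $g^*=g$, and
$tg=\theta+O(1/k)$. On the bands $g_++g_-=0$, and on the gaps
\[
t(g_--g_+)=U(x-\mathcal Vt),\qquad U=-\pi\sqrt{c^2-p^2}/K .
\]
The accompanying quasi-momentum $\mathfrak p=k+O(1/k)$ has the same symmetries. It satisfies
$\mathfrak p_++\mathfrak p_-=0$ on the bands and $\mathfrak p_--\mathfrak p_+=U$ on the gaps.

\begin{lemma}\label{lem:poly}
Let $p\le d\le c$. Let $G(y;k)=\sigma_3+iq(y)J/k+O(k^{-2})$ be traceless, with $G^2=I$,
$G(-k)=-JG(k)J^{-1}$ and $G_y=[-ik\sigma_3+qJ,G]$. Suppose that $RG$ is a polynomial in $k$.
Then its $J$-component is $i(qk^2+C_0)$, where $C_0=\pm cdp$ is constant. If $C_0=cdc_+$, then
\begin{gather*}
q''=2(c^2+d^2+p^2)q-2q^3-4cdc_+,\\
q'^2=(c+d-c_+-q)(q-c+d-c_+)(q+c-d-c_+)(q+c+d+c_+).
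\end{gather*}
\end{lemma}

\begin{proof}
By symmetry, $RG=(k^3+A_1k)\sigma_3+B_1k\sigma_1+i(qk^2+C_0)J$. The differential equation gives
$B_1=-q'/2$, $C_0'=0$ and $B_1'=2C_0-2qA_1$. The identity $(RG)^2=R^2$ gives
\[
2A_1+q^2=c^2+d^2+p^2,\qquad A_1^2+B_1^2+2qC_0=c^2d^2+c^2p^2+d^2p^2,\qquad C_0^2=c^2d^2p^2 .
\]
Eliminating $A_1$ and $B_1$ gives the two equations.
\end{proof}

\begin{lemma}\label{lem:ell}
For each real $y$ there is a unique $N=I+O(1/k)$, analytic off $I^-$ and with at most fourth
root singularities, such that $N_+^{-1}N_-$ equals $i\sigma_1$ on the outer bands,
$\varsigma i\sigma_1$ on $I^+$, and $e^{iUy\sigma_3}$ on the gaps. It satisfies
$\lim2ikN_{12}=q_{per}(y)$. Moreover
\begin{equation}\label{Nell}
N=\Psi_{per}(y;k)\,N_cN_d^{-1}N_{c_+}e^{iy\mathfrak p\sigma_3},
\end{equation}
where $\Psi_{per}$ solves \eqref{lax} with potential $q_{per}$, and $\Psi_{per}(0;k)=I$.
\end{lemma}

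\begin{proof}
Uniqueness follows from Liouville's theorem. The matrix
$V=N_cN_d^{-1}N_{c_+}e^{iy\mathfrak p\sigma_3}$ has the required jumps, and
$V(\bar k)^\dagger V(k)=I$. Zhou's theorem on a large circle gives an entire $\Psi_{per}$ with
$N=\Psi_{per}V\to I$, and $\Psi_{per}=I$ at $y=0$. By Liouville's theorem, $\Psi_{per}$ solves
\eqref{lax} with the potential $q=\lim2ikN_{12}$. For $G=N\sigma_3N^{-1}$ we find
\[
RG=\Psi_{per}(k-ic\sigma_1)(k+id\sigma_1)(k-ic_+\sigma_1)\sigma_3\Psi_{per}^{-1}.
\]
This is entire and $O(k^3)$, so Lemma~\ref{lem:poly} applies. Setting $y=0$ gives
$C_0=cdc_+$, $q(0)=c-d+c_+$ and $q'(0)=0$. The four roots of the quartic are
\[
c+d-c_+>c-d+c_+>d+c_+-c>-c-d-c_+,
\]
for either sign of $c_+$. The solution that starts at the second root is \eqref{qper}.
\end{proof}

By uniqueness, $N$ is periodic in $y$. It is therefore bounded uniformly in $y$, away from the
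branch points, and locally uniformly in $d$.

\subsection{Model problem for the contact wave}
Let $0<d_0<c$ and $z_0=ie^{-i\Theta}$. Let $P_0$ be the orthogonal projector onto
$v=N_{c,+}(id_0)(1,-z_0)^T$, and put
\begin{equation}\label{Ncon}
N=\beta_{id_0}^{-1/2}\big(I+(\beta_{id_0}-1)P_0\big)N_c ,
\end{equation}
with the root cut along $[id_0,-id_0]$. Then $\det N=1$ and $N(\bar k)^\dagger N(k)=I$. The jump of
$N$ is $-i\sigma_1$ on $(id_0,-id_0)$ and $i\sigma_1$ on the rest of $I^-$. As $k\to id_0$ from the right,
\begin{equation}\label{van}
N=O(|k-id_0|^{-1/2}),\qquad N(1,-z_0)^T=O(|k-id_0|^{1/2}).
\end{equation}
Since $\overline{N_{c,+}}=N_{c,+}i\sigma_1$ and $|z_0|=1$, the projector $P_0$ is real. At $id_0$ we have
$N_{c,+}^\dagger N_{c,+}=(c-d_0\sigma_1)/\sqrt{c^2-d_0^2}$. Hence
\begin{equation}\label{qcon}
\lim2ikN_{12}=c+2d_0\frac{v^\dagger\sigma_1v}{v^\dagger v}
=c-2d_0\frac{d_0+c\sin\Theta}{c+d_0\sin\Theta}=-c+\frac{2(c^2-d_0^2)}{c+d_0\sin\Theta}.
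\end{equation}

\subsection{Parabolic cylinder functions}
We recall the model of Its \cite{Its}, as written in \cite[Section 6.1.1]{GM} but with $\zeta$
rescaled by $2$. Let $|\Im\nu|<1$ and $1+r_1r_2=e^{2\pi\nu}$, and put
$\chi=\zeta^{i\nu}e^{i\zeta^2/4}$ with $|\arg\zeta|<\pi$. There is a unimodular matrix
$Z(\zeta;r_1,r_2,\nu)$, analytic in the parameters, with the following properties. It is analytic off the rays
$\arg\zeta=\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4,-\frac\pi4$, which are oriented from left to right. On them
$Z_-=Z_+\chi^{-\sigma_3}V\chi^{\sigma_3}$, where $V$ is respectively
\begin{equation}\label{V}
\mat10{-r_1}1,\quad\mat1{-r_2e^{-2\pi\nu}}01,\quad\mat10{-r_1e^{-2\pi\nu}}1,\quad\mat1{-r_2}01 .
\end{equation}
In $|\arg\zeta|<\pi/4$, the matrix $Z\chi^{-\sigma_3}$ is the restriction of an entire function. As
$\zeta\to\infty$, locally uniformly in the parameters,
\begin{equation}\label{Zas}
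Z=\mat{1+O(\zeta^{-2})}{O(\zeta^{-1})}{z\zeta^{-1}+O(\zeta^{-3})}{1+O(\zeta^{-2})},\qquad
z=\frac{e^{3\pi i/4}\,r_1\Gamma(1+i\nu)}{\sqrt{2\pi}\,e^{\pi\nu/2}} .
\end{equation}

\section{Large time asymptotics: proof of Theorem~\ref{thm1}, parts (a) and (b)}\label{sec:ab}

\subsection{The scalar function $T$ and the opening of the lenses}
In all cases we put $h=e^{itg}/T$, where
\begin{equation}\label{h}
T=\begin{cases}
1/\cB^+_\cA,&\xi>\xi_3,\\[4pt]
\dfrac1{\cB^+_\cA}\exp\Big(\dfrac{iR(k)}\pi\displaystyle\int_p^c
\frac{\ell(y)\,y\,dy}{|R(iy)|(y^2+k^2)}\Big),&\xi_2<\xi<\xi_3,\\[10pt]
\dfrac1{\cB^-_\cA}\exp\Big(-\dfrac1{2\pi i}\displaystyle\int_{-\lambda_0}^{\lambda_0}
\frac{L(l)\,dl}{l-\lambda^-}\Big),&\xi<\xi_2 .
\end{cases}
\end{equation}
Here $\ell=\Delta$ on $(p,d)$ and $\ell=\log|a(iy)/\cB^+_\cA(iy)|^2$ on $(d,c)$. Since
$\int_p^dy\,dy/|R(iy)|=K/\sqrt{c^2-p^2}$, formula \eqref{Delta} says that
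$\int_p^c\ell y\,dy/|R|=0$. So $T\to1$ at infinity in all cases. Also $T^*=1/T$ and
$\overline{T(-\bar k)}=T(k)$.

We choose thin disjoint lenses $\Omega^\pm\subset\mathcal U^\pm$, described below. They contain no
zeros, and in $\C^+$ we have $\pm\Im g>0$ on $\partial\Omega^\pm$, except at the stationary point where a lens closes.
For $k\in\C^+$ define
\begin{equation}\label{X}
X=\begin{cases}
\Phi^+h^{\sigma_3}&\text{in }\Omega^+,\\
\Phi^-(h/a)^{\sigma_3}&\text{in }\Omega^-,\\
(\phi,w)h^{\sigma_3}&\text{in a small disc around each zero not in }\cA,\\
(u,\tilde\phi)(h/a)^{\sigma_3}&\text{in a small disc around each zero in }\cA,\\
Mh^{\sigma_3}&\text{elsewhere.}
\end{cases}
\end{equation}
In $\C^-$ put $X(k)=(X(\bar k)^\dagger)^{-1}$. Then $X$ has no poles, $X\to I$, and $q=\lim2ikX_{12}$. By
\eqref{fac} and \eqref{disc}, the jumps on $\partial\Omega^\pm$ and on the circles are triangular. In $\C^+$ their
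off-diagonal entries are $O(e^{-2t|\Im g|})$. The lenses $\Omega^+$ and $\Omega^-$ each use only their own
Jost matrix, which is why any rate $\sigma>0$ is enough.

We shall construct a matrix $P$ which equals $N$ outside small discs, such that $E=XP^{-1}$ has
jumps $I+o(1)$ in $L^\infty$ and $I+O(\mathcal E)$ in $L^1$. At the branch points $X$ and $N$ will have
the same jumps and at most fourth root singularities, so that $E$ is analytic there. The small norm
theory \cite{DZ,DKMVZ} then gives
\begin{equation}\label{concl}
q=\lim2ikN_{12}+O(\mathcal E),\qquad Mh^{\sigma_3}=(I+O(\mathcal E))N .
\end{equation}
The second relation holds near any given point of $\C^+\setminus I^-$ where $a\ne0$, once the lenses and discs
are chosen to avoid that point. The jumps are analytic, so the contours can be displaced. Hence $E$ is also
bounded uniformly in $k$, away from the stationary points.

\subsection{Right constant region}
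Here $\Im g=\Im\lambda^+\,\big(12(\Re\lambda^+)^2-4(\Im\lambda^+)^2+12\xi-6p^2\big)$. This is positive
on $(ip,ic]$, and in $\C^+$ near $\R\cup I^+$ off that set. Take $\Omega^-$ empty and
$\Omega^+=\{|\Im\lambda^+|<\epsilon\}$. If $p<c$, also put $X=(\phi,w)h^{\sigma_3}$ in a small disc around
$ic$; this removes any singularity of $1/a$.

Since $h_+h_-=1$ on $I^+$, the jump there is that of $N_{c_+}$. By Lemma~\ref{lem:ab}(iii), all other
jumps are $I+O(e^{-\gamma t})$ in $L^1\cap L^\infty$. Taking $P=N_{c_+}$ proves (a).

\subsection{Dispersive shock wave region}
The function $R_+$ is positive on $(0,ip)$, lies in $i\R^+$ on $(ip,id)$, and is negative on $(id,ic)$.
The Whitham equation forces $p<d_1<d$. From the formula for $g'$ we read off the signs in $\C^+$.
We have $\Im g>0$ on $(ip,id)$ and next to $\R\cup I^+$. We have $\Im g<0$ on both sides of $(id,ic)$ and
just above $ic$. Let $\Omega^+=\{|\Im\lambda^+|<\epsilon\}$. Let $\Omega^-$ be a thin lens around $(id,ic]$
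that closes at $id$.

By the Plemelj formula,
\[
T_+T_-=|a|^{-2}\ \text{ on }(id,ic),\qquad T_+=T_-e^{i\Delta}\ \text{ on the gaps},\qquad
T_+T_-=1\ \text{ on }I^+ .
\]
The functions $T^{\pm1}$ are bounded near $ip$ and $id$. Near $ic$, the harmonic function
$\log|aT|$ vanishes on the cut and grows at most logarithmically. By reflection in the variable
$\sqrt{k-ic}$, it is bounded. So $X=O(|k-ic|^{-1/4})$, whatever the behaviour of $a$ at $ic$.

It follows that $X$ has the jumps of Lemma~\ref{lem:ell}, with $Uy=U(x-\mathcal Vt)+\Delta$. The only exception
is the part of the gaps outside $\Omega^+$. There the jump in $\C^+$ has the additional entry $ih_+h_-/|a|^2$.
This entry, like the other jumps, is exponentially small away from $id$.

Near $id$ let $\tau$ be the analytic continuation of $|a|^2$ from the imaginary axis. By
Lemma~\ref{lem:ab}(iii), $ab^*=\pm i\tau$ for $\pm\Re k>0$. Define $\zeta$ by
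$itg=itg_\pm(id)-\frac23\zeta^{3/2}$, with $\zeta>0$ on the gap. Let $\partial\Omega^-$ follow the rays
$\arg\zeta=\pm2\pi/3$. Then $Xh^{-\sigma_3}\tau^{\sigma_3/2}$ has the constant jumps
\[
\mat10i1\text{ on the gap},\qquad\mat1{-i}01\text{ on }\partial\Omega^-,\qquad i\sigma_1\text{ on the band},
\]
with all arcs oriented downwards. These are the jumps of the Airy matrix
\[
\Psi_{\rm Ai}=\zeta^{-\sigma_3/4}\Xi\,(I+O(\zeta^{-3/2}))e^{\frac23\zeta^{3/2}\sigma_3},\qquad
\Xi=\tfrac1{\sqrt2}\mat111{-1},
\]
of \cite{DKMVZ}; see \cite[Section 4.1.3]{GM}. The function $\psi=\tau^{1/2}Te^{-itg_\pm(id)}$ and its inverse
are bounded. The matrix $N\psi^{\sigma_3}$ has the jump $i\sigma_1$ on the band and none on the gap, so
$N\psi^{\sigma_3}\Xi\zeta^{\sigma_3/4}$ is analytic. In a fixed disc around $id$ take
\[
P=N\psi^{\sigma_3}\Xi\,\zeta^{\sigma_3/4}\Psi_{\rm Ai}(\zeta)e^{-\frac23\zeta^{3/2}\sigma_3}\psi^{-\sigma_3},
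\]
and define $P$ near $-id$ by symmetry. It has the jumps of $X$, and $PN^{-1}=I+O(t^{-1})$ on the circles.
Now \eqref{concl} and Lemma~\ref{lem:ell} prove (b).

\section{Large time asymptotics: proof of Theorem~\ref{thm1}, parts (c) and (d), and of
Theorem~\ref{thm2}}\label{sec:cd}

\subsection{Opening of the lenses}
The variable $\lambda=\lambda^-$ maps $\C^+\setminus I^-$ conformally onto $\C^+$, and
\begin{equation}\label{img}
\Im g=4\Im\lambda\,\big(3(\Re\lambda)^2-(\Im\lambda)^2-3\lambda_0^2\big).
\end{equation}
Put $\zeta=4\sqrt{t(\lambda+2\lambda_0)}\,(\lambda-\lambda_0)$, so that $tg=-8t\lambda_0^3+\zeta^2/4$. In the
$\lambda$-plane, let $\Omega^-$ be a lens of height $\epsilon$ over $(-\lambda_0,\lambda_0)$. Let $\Omega^+$ consist of
lenses of height $\epsilon$ over the two remaining half-lines. Near $\lambda_0$ their boundaries follow
$\arg\zeta=3\pi/4$ and $\arg\zeta=\pi/4$, and they are symmetric under $\lambda\mapsto-\bar\lambda$. As $\xi<\xi_2$, we have
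$\lambda_0^2>c^2-p^2$. Hence $\Omega^+\subset\mathcal U^+$ for small $\epsilon$.

The function $L$ is integrable, by (P4) and Lemma~\ref{lem:ab}(i). After division by the Blaschke product of all
the zeros, $a$ is an outer function of $\lambda$. If $\cA'$ is the set of zeros not in $\cA$, this gives
\[
H:=aT=\cB^-_{\cA'}\exp\Big(\frac1{2\pi i}\int_{|l|>\lambda_0}\frac{L(l)\,dl}{l-\lambda}\Big).
\]
So $H$ is analytic and non-zero across $(-\lambda_0,\lambda_0)$, even at boundary zeros and branch points of $a$. The
same holds for $T$ across the rest of the real line. Both functions go to their reciprocals under
$\lambda\mapsto-\lambda$ and under $*$.

Therefore $X$ has no jump on $\R$. Its jump on $I^-$ is $i\sigma_1$ where $|\lambda|<\lambda_0$, and
$\varsigma i\sigma_1$ where $|\lambda|>\lambda_0$. These are the jumps of $N_c$ in case (d), and of
\eqref{Ncon} in case (c).

Let $k_0$ be the point with $\lambda=\lambda_0$. Thus $k_0=\sqrt{\xi_1-\xi}$ if $\xi<\xi_1$, and $k_0=id_0$ otherwise.
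We use discs of radius $\rho=1/\log t$ around $\pm k_0$. Outside them, the jumps off $\Sigma$ are
$I+O(t^{-10})$ in $L^1\cap L^\infty$, by \eqref{img}. This is uniform also as $\xi\to-\infty$.

\subsection{Local parametrix}
It is enough to treat $k_0$; the disc at $-k_0$ follows from (P3). In this subsection
$\lambda,\Phi^\pm,a,a^*,b,b^*$ denote the analytic continuations from the half of the disc that lies in the first
quadrant. We regard $h$ as a function of this $\lambda$. Put $\hat X=X$, except in the left half of the disc around
$id_0$, where $\hat X=X(\varsigma i\sigma_1)^{-1}$. Define $\hat N$ in the same way.

In that left half, the original $\Phi^-,\Phi^+,a,h$ are equal to $\Phi^-i\sigma_1$,
$\varsigma\Phi^+i\sigma_1$, $\varsigma a^*$, $1/h$ in the new notation. So \eqref{X} gives, for real and imaginary $k_0$ alike,
\[
\hat X=\begin{cases}
\Phi^+h^{\sigma_3},&|\arg\zeta|<\frac\pi4,\\
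(\Phi^-_1/a,\Phi^+_2)h^{\sigma_3},&\frac\pi4<\arg\zeta<\frac{3\pi}4,\\
(\Phi^+_1,\Phi^-_2/a^*)h^{\sigma_3},&-\frac{3\pi}4<\arg\zeta<-\frac\pi4,\\
\Phi^-(h/a)^{\sigma_3},&\frac{3\pi}4<\arg\zeta<\pi,\\
\Phi^-(a^*h)^{\sigma_3},&-\pi<\arg\zeta<-\frac{3\pi}4 .
\end{cases}
\]
For real $\lambda$, Lemma~\ref{lem:ab}(ii) gives $aa^*=|a|^2$ in case (d) and $aa^*=-|a|^2$ in case (c). This sign is
the source of the contact wave.

Since $\xi$ is not critical, $L$ is analytic near $\lambda_0$. Put $\nu(\lambda)=-L(\lambda)/2\pi$. Then
$h=\zeta^{i\nu(\lambda)}e^{i\zeta^2/4}f$, where
\begin{equation}\label{f}
f=e^{-8it\lambda_0^3}\,\cB^-_\cA\,\big[16t(\lambda+\lambda_0)^2(\lambda+2\lambda_0)\big]^{-i\nu(\lambda)/2}
\exp\Big(\frac1{2\pi i}\int_{-\lambda_0}^{\lambda_0}\frac{L(l)-L(\lambda)}{l-\lambda}\,dl\Big).
\end{equation}
The function $f$ is analytic in the disc. We have $|f(\lambda_0)|=1$ and $\partial_\lambda\log f=O(\log t)$. For large
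$\lambda_0$ this uses $L(\lambda)=O(|\lambda|^{-3/2})$, which follows from (P4). By the choice of $\rho$, both $f$ and $1/f$ are
bounded. Put
\[
r_1=f^2b/a,\qquad r_2=f^{-2}b^*/a^*,\qquad\text{so that}\quad 1+r_1r_2=1/(aa^*).
\]

\paragraph{Case (d).} Here $1+r_1r_2=e^{2\pi\nu(\lambda)}$. The matrix $\hat X$ has no jump on $\zeta<0$, and on the four
rays it has exactly the jumps \eqref{V}, with parameters that depend analytically on $k$. Take
$\hat P=\hat N Z(\zeta;r_1,r_2,\nu(\lambda))$, and recover $P$ from $\hat P$ as $X$ is recovered from $\hat X$. Then $\hat X\hat P^{-1}$ is
analytic in the punctured disc. In the sector $|\arg\zeta|<\pi/4$ it coincides with a function analytic in the whole disc,
so it has no singularity at $k_0$. On the circle, $PN^{-1}-I=O(t^{-1/2}\rho^{-1})$, and its $L^1$ norm is $O(t^{-1/2})$. This proves (d).

\paragraph{Case (c).} Now $1+r_1r_2=e^{2\pi\nu'}$ with $\nu'=\nu(\lambda)+i/2$, and both $\hat X$ and $\hat N$ change sign across
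$\zeta<0$. Since $h\zeta^{-1/2}=\zeta^{i\nu'}e^{i\zeta^2/4}f$, the matrix $\hat X\zeta^{-\sigma_3/2}$ has exactly the jumps of
$Z=Z(\zeta;r_1,r_2,\nu')$. By \eqref{Zas},
\begin{equation}\label{res}
\zeta^{-\sigma_3/2}Z\zeta^{\sigma_3/2}=\mat10{z(k)}1+O(\zeta^{-2}),\qquad
z(k)=\frac{i\,r_1\Gamma(\frac12+i\nu(\lambda))}{\sqrt{2\pi}\,e^{\pi\nu(\lambda)/2}} .
\end{equation}
The function $z$ is analytic and bounded in the disc. At $id_0$ we have $|r|^2=1+|a|^{-2}=1+e^{2\pi\nu}$ and
$|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$. Hence $|z(id_0)|=1$. Reading off the argument from \eqref{f}, we find
$z(id_0)=ie^{-i\Theta}=z_0$, with $\Theta$ as in \eqref{Theta}. Take $N$ from \eqref{Ncon} with this $z_0$, and put
\[
\hat P=\Big[\hat N\mat10{-z(k)}1\zeta^{-\sigma_3/2}\Big]Z\zeta^{\sigma_3/2}.
\]
The bracket has no jump, and by \eqref{van} it is bounded at $id_0$. So it is analytic and unimodular. As in case (d),
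$\hat X\hat P^{-1}$ is then analytic in the disc.

On the circle we have $\|N^{\pm1}\|=O(\rho^{-1/2})$ and $\zeta^{-2}=O(t^{-1}\rho^{-2})$. By \eqref{res},
$PN^{-1}-I=O(t^{-1}\rho^{-3})$, and its $L^1$ norm is $O(t^{-1}\log^2t)$. Now \eqref{concl} and \eqref{qcon} prove (c).
This completes the proof of Theorem~\ref{thm1}.

\subsection{Solitons and breathers: proof of Theorem~\ref{thm2}}
The admissible pair of Lemma~\ref{lem:red} has the same critical values as the original one. Its zeros are those of $a$
outside $\cZ$. So Theorem~\ref{thm1} and \eqref{concl} apply to it on $\mathcal X$. They give
$\mathring q=\mathring q_{as}+O(\mathcal E)$, and $\mathring M=E\mathring N\mathring h^{-\sigma_3}$ near $\cZ$, with $E=I+O(\mathcal E)$
analytic. Up to a scalar factor, the vector of Lemma~\ref{lem:red} is therefore $\sigma_3^sE\sigma_3^s$ times the vector of
Theorem~\ref{thm2}. Lemma~\ref{lem:dress}(ii) finishes the proof, since its constants do not depend on the vector. \qed

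\section{Transition regions: proof of Theorem~\ref{thm3}}\label{sec:tr}
In this section $c_+\ge0$. We study $G=M\sigma_3M^{-1}$. It satisfies $G^2=I$, $G(\bar k)^\dagger=G(k)$,
$G(-k)=-JG(k)J^{-1}$ and $G_x=[-ik\sigma_3+qJ,G]$. In $\C^+$, by \eqref{fac},
\begin{equation}\label{GJ}
GJ=\frac{uw^T+wu^T}a=\Phi^+\sigma_1(\Phi^+)^T+2r\,ww^T=\Phi^-\sigma_1(\Phi^-)^T+\frac{2b^*}a\,uu^T .
\end{equation}

\subsection{An a priori bound}
Let $k_j$ be the positive zeros of $a$, listed with multiplicity. Let $n_0\ge0$ be the least integer for which
$(k-ic)^{n_0+1/4}/a$ is bounded near $ic$. In part (b), $n_0=0$. Fix $\Lambda>\varrho$ and put
\[
\varpi(k)=\Big(\frac{k^2+c^2}{k^2+\Lambda^2}\Big)^{n_0}\prod_j\frac{k_j^2-k^2}{k^2+\Lambda^2}.
\]
This function is positive in the interior of $I^-$.

\begin{lemma}\label{lem:apriori}
For all $x\in\R$ and $t>0$,
\begin{equation}\label{rep}
\varpi GJ=\mathcal R(k)+\int_{-c}^c\frac{d\mathfrak m(y)}{y+ik}+\frac1{2\pi i}\int_\R\frac{F(z)\,dz}{z-k}.
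\end{equation}
Here $\mathfrak m$ is a positive semidefinite matrix measure. The rational function $\mathcal R$ lies in a fixed
finite-dimensional space, has no poles on $\Sigma$, and satisfies $\mathcal R(\infty)=\varpi(\infty)\sigma_1$. The quantities
$\|\mathcal R\|$, $\operatorname{tr}\mathfrak m([-c,c])$ and $\|F\|_{L^2}$ are bounded independently of $(x,t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ab}(iv) and the choice of $\varpi$, the singularities of $\varpi G$ on $\Sigma$ are at most inverse square roots. So
\eqref{rep} is Cauchy's formula, where $F$ is the jump of $\varpi GJ$ on $\R$ and
$d\mathfrak m=-\pi^{-1}\varpi\Im(G_+J)(iy)\,dy$.

On $(ip,ic)$ the vector $w$ is real, and Lemma~\ref{lem:ab}(iii) gives
\begin{equation}\label{pos}
\Im(G_+J)=-ww^T/|a|^2\le0 .
\end{equation}
On the right side of $(0,ip)$, (P1) and (P3) give $\Phi^+_1=-i\bar w$. So for real $\eta$,
\[
\eta^TG_+J\eta=-2i|\eta^Tw|^2+2r(\eta^Tw)^2 .
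\]
The imaginary part is non-positive, because $|r|<1$ there. This is where $c_+\geq0$ is needed. The lower half of $I^-$
follows from the symmetry $k\mapsto-k$. Thus $\mathfrak m\ge0$.

On $\R$ the vectors $u,w$ have length one. By \eqref{GJ}, the boundary values of $\varpi G$ are bounded, and
$\|F\|\le C|\varpi b/a|\in L^2$. Both bounds are uniform in $(x,t)$. The Cauchy operator is bounded on $L^2(\R)$, so the sum of the
first two terms in \eqref{rep} is uniformly bounded in $L^2([1,2])$.

Suppose that $\|\mathcal R\|+\operatorname{tr}\mathfrak m([-c,c])$ were unbounded. Divide by this quantity and pass to a weak limit. By
positivity, the limit pair $(\mathcal R,\mathfrak m)$ is not zero. But the sum of its two terms vanishes on $[1,2]$, and hence
identically. Then $\mathcal R$ has no poles and vanishes at infinity, so $\mathcal R=0$ and $\mathfrak m=0$. This is a contradiction.
\end{proof}

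Let $G_n=G(x_n,t_n;\cdot)$. Along a subsequence, $G_n\to G_\infty$ locally uniformly away from $\Sigma$, the zeros and their conjugates.
The limit has the same symmetries and a representation \eqref{rep}. Near $\Sigma$, on bounded sets, there is an integer $n_1$ with
\begin{equation}\label{pow}
\|G_n(k)\|\le C\operatorname{dist}(k,\R\cup i\R)^{-n_1}.
\end{equation}

\subsection{The limit has no jumps}
Let $g_*=g(\cdot,\xi_*)$. In part (a) put $\lambda=\lambda^-$, $k_*=\sqrt{\xi_1-\xi_*}$ and
$\Gamma=\{k:\lambda(k)\in[-\lambda_0,\lambda_0]\}$, with $\lambda_0$ taken at $\xi_*$. In part (b) put $\lambda=\lambda^+$ and let $\Gamma$ be empty. We claim that
\begin{equation}\label{uw}
|w|\le C\delta^{-1/4}e^{t_n(\varepsilon_n-\Im g_*)},\qquad
|u|\le C\delta^{-1/4}e^{t_n(\varepsilon_n+\Im g_*)},\qquad\varepsilon_n\to0,
\end{equation}
where $\delta$ is the distance from $k$ to $\{ip,ic\}$. The first bound holds on compact subsets of $\overline{\C^+}\setminus\Gamma$ that avoid the
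zeros. The second holds in $\C^+$ near interior points of $\Gamma$. Both hold on small circles around the zeros.

To see this, take a non-critical $\xi'$ close to $\xi_*$, on its left in part (a) and on its right in part (b). At the point
$(12\xi't_n,t_n)$ we have $X=O(\delta^{-1/4})$ on these sets, by Sections~\ref{sec:ab} and \ref{sec:cd}. By \eqref{X}, this gives \eqref{uw} at that point, with
$g(\cdot,\xi')$ in place of $g_*$. Since $J$ is antisymmetric, every solution $\varphi$ of \eqref{lax} satisfies
\begin{equation}\label{gron}
\big|\partial_x\log|\varphi|\big|\le|\Im k|,
\end{equation}
whatever the size of $q$. Moving from $12\xi't_n$ to $x_n$ therefore costs a factor
$e^{Ct_n(|\xi'-\xi_*|+o(1))}$. Letting $\xi'\to\xi_*$ proves \eqref{uw}.

The loss $e^{\varepsilon_nt_n}$ is absorbed by the next lemma.

\begin{lemma}\label{lem:glue}
Let $F_n$ be analytic in the square $|\Re z|,|\Im z|<3l$. Let $H_n$ be analytic there for $\Im z\ne0$, and let $H_n\to H_\infty$ locally uniformly
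off the real axis. Suppose that $t_n\to\infty$, $\varepsilon_n\to0$, and
\[
|H_n|\le C|\Im z|^{-n_1},\qquad|F_n-H_n|\le C|\Im z|^{-n_1}e^{t_n(\varepsilon_n-\gamma|\Im z|)} .
\]
Then $H_\infty$ extends analytically to $|z|<l$.
\end{lemma}

\begin{proof}
For $|z|\le l$ put $F_n^\#(z)=\sqrt{t_n/\pi}\int_{-l}^le^{-t_ns^2}F_n(z+s)\,ds$, and define $H_n^\#$ likewise. Then $H^\#_n\to H_\infty$ off the
real axis, and $|H_n^\#|\le C|\Im z|^{-n_1}$.

Let $\Im z>0$; the other case is symmetric. In the integral for $F^\#_n-H^\#_n$, replace $[-l,l]$ by the other three sides of the rectangle above
it of height $l'=\frac12\min(l,\gamma)$. On the vertical sides $|e^{-t_ns^2}|\le e^{-3t_nl^2/4}$. On the top,
$|e^{-t_ns^2}|e^{-\gamma t_nl'}\le e^{-\gamma l't_n/2}$. Hence $|F^\#_n-H^\#_n|\le o(1)|\Im z|^{-n_1}$.

So $(z^2-l^2)^{n_1}F^\#_n$ is uniformly bounded on $|z|=l$, and therefore inside. By Montel's theorem, $F_n^\#$ converges to an analytic extension of $H_\infty$.
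\end{proof}

Apply the lemma to $H_n=\lambda G_nJ$ at a point $k_1\ne0$ of $\Sigma\cap\overline{\C^+}$. Here $\Im z$ is the signed distance to the axis through $k_1$. For real
$k_1$, the estimates in $\C^-$ follow by symmetry.
\begin{itemize}
\item Let $k_1$ be an interior point of $\Gamma$. Take $F_n=\lambda\Phi^-\sigma_1(\Phi^-)^T$. It is analytic near $k_1$ by (P1), because
$\lambda N_c\sigma_1N_c^T=(k-ic\sigma_1)\sigma_1$. In $\C^+$ near $k_1$ we have $\Im g_*\le-\gamma|\Im z|$, by \eqref{img}.
\item Let $k_1\in(\R\cup I^+)\setminus\Gamma$. Take $F_n=\lambda\Phi^+\sigma_1(\Phi^+)^T$, which is analytic near $k_1$ for the same reason. In $\C^+$ near $k_1$ we have
$\Im g_*\ge\gamma|\Im z|$.
\end{itemize}
In both cases the hypotheses follow from \eqref{GJ}, \eqref{pow}, \eqref{uw} and Lemma~\ref{lem:ab}(i), after increasing $n_1$.

In part (b) there remains the segment $(ip,ic)$. There $\Im g_*>0$, so the measures $\mathfrak m$ tend to zero locally, by \eqref{pos} and \eqref{uw}.

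Next consider a zero $\kappa$. If $\Im g_*(\kappa)>0$, then by \eqref{disc} the principal part of $GJ$ at $\kappa$ is that of $2r_0ww^T$. It tends to zero by
\eqref{uw}. If $\Im g_*(\kappa)<0$, the same argument applies to $uu^T$.

We conclude that $\lambda G_\infty$ is analytic in $\C$, except possibly at $0,\pm k_*$ in part (a) and at $0,\pm ic$ in part (b).

\subsection{Identification of the limit}
Let $k'$ be an exceptional point. Apply the sub-mean value inequality to $\log\|\lambda G_\infty\|$ on the disc with centre $k$ and radius $|k-k'|/2$. By
\eqref{pow}, $k'$ is at most a pole. The same inequality on unit discs, together with \eqref{rep}, shows that $G_\infty$ is bounded near infinity, with limit $\sigma_3$.

On $\R$, away from the exceptional points, $G_\infty$ is Hermitian and $G_\infty^2=I$. It is therefore bounded, so there are no real poles.

By Lemma~\ref{lem:ab}(ii), the only possible non-real $k_*$ is $ip$. Near $ip$, the jump of $G_\infty$ across $I^-$ is $2G_{\infty,+}$. It is integrable because
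$\mathfrak m$ is finite, so $ip$ is not a pole. In part (b), the poles at $\pm ic$ are at most simple, by \eqref{rep} and $n_0=0$. Thus
\begin{equation}\label{polyn}
\lambda^-G_\infty\ \text{ in part (a)},\qquad (k^2+c^2)\lambda^+G_\infty\ \text{ in part (b)}
\end{equation}
is a polynomial. By symmetry, $G_\infty=\sigma_3+iq_\infty J/k+O(k^{-2})$ for some number $q_\infty$.

We show that $q(x_n,t_n)\to q_\infty$. Take $\varrho$ large, with $\varrho\neq\Lambda$. For $|k|\ge\varrho$ let $\tilde G_n=Y\sigma_3Y^{-1}$, where $Y$ is as in
Section~\ref{sec:rh}. Then $\tilde G_n=\sigma_3+iq(x_n,t_n)J/k+O(k^{-2})$, and $\tilde G_n=G_n$ for $|\Im k|>\epsilon$. For $|k|\ge\varrho$ and $0\le\Im k\le\epsilon$,
the bound on $X$ at one fixed $\xi'$, together with \eqref{gron}, gives $|w|\le Ce^{-\gamma t_n|k|^2\Im k}$. By \eqref{GJ}, the jumps of $\tilde G_n$ tend to zero in $L^1$, and so does
$\tilde G_n-G_n$ on the circle $|k|=\varrho$. On this circle $\|G_n\|\le C|\Im k|^{-1/2}$, by \eqref{rep}. Cauchy's theorem and dominated convergence give
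\[
iq(x_n,t_n)J=\frac1{2\pi i}\oint_{|k|=\varrho}G_n\,dk+o(1)\longrightarrow iq_\infty J .
\]

Let $\mathcal C(k)=-\frac12\operatorname{tr}(G_\infty J)$ be the $J$-component of $G_\infty$. Since $\mathfrak m\ge0$, we have $\Im\mathcal C_+\ge0$ on $I^-$, at the points
where $\lambda G_\infty$ is analytic and $\lambda\neq 0$. In part (b) we also have $\lim_{y\downarrow c}(y-c)\,\mathcal C(iy)\ge0$.

\paragraph{Part (a).} By \eqref{polyn}, $\lambda^-G_\infty=k\sigma_3+iq_\infty J$. Squaring gives $q_\infty^2=c^2$, and $\Im\mathcal C_+\ge0$ gives $q_\infty=c$. Every
subsequence has a further subsequence with this limit, so $q(x_n,t_n)\to c$.

\paragraph{Part (b).} The argument applies to $x_n+y_n$ for every bounded sequence $y_n$. Hence $q(x_n+y,t_n)$ is locally uniformly bounded in $y$. By the
differential equation for $G$, the functions $G(x_n+y,t_n;k)$ are then equicontinuous in $y$. Along a subsequence they converge, locally uniformly in $y$, to some $G_\infty(y;k)$.
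Applying the convergence of $q$ to sequences $y_n\to y$, we see that $q(x_n+y,t_n)\to q_\infty(y)$ locally uniformly.

The limit satisfies the hypotheses of Lemma~\ref{lem:poly} with $d=c$. So
\[
\mathcal C=\frac{i(q_\infty k^2+C_0)}{(k^2+c^2)\lambda^+},\qquad C_0=\pm c^2p .
\]
If $p>0$, the sign of $\Im\mathcal C_+$ at $k=0$ gives $C_0=c^2c_+$; if $p=0$, this is trivial. The sign at $ic$ then gives $q_\infty\ge c_+$. Therefore
\[
q_\infty'^2=(q_\infty-c_+)^2(2c-c_+-q_\infty)(q_\infty+2c+c_+),\qquad q_\infty\ge c_+,
\]
and $q_\infty$ also solves the second order equation of Lemma~\ref{lem:poly}. The only such functions are the constant $c_+$ and the translates of \eqref{sol}. \qed

\end{document}
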